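\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\SSR}{\mathrm{SSR}}

\title{Replicator Dynamics and Strong Swap Regret\\ via a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regret compares a learner's payoff with what it could have earned by revising its play in hindsight.
Strong swap regret, the most demanding form of $\Phi$-regret, allows the revision to be any measurable function of the learner's mixed strategy.
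Piliouras et al.\ showed that replicator dynamics (RD) in self-play minimizes strong swap regret in generic $2\times2$ games, by classifying these games and studying the orbits in each class.
In this paper, we prove their theorem with a single change of variables.
For an RD learner with two actions, the regret against any deviation is an integral over the segment joining its initial and final strategies, and this integral is largest for a constant deviation.
Strong swap regret therefore equals external regret at all times, and is at most $\ln 2$ from the uniform initial strategy.
The proof needs neither genericity nor any assumption on how the opponent learns.
We conclude by applying the same computation to other learning rules and to the conditional averages of the opponent's play.
\end{abstract}

\section{Introduction}\label{sec:intro}

Regret is one of the main tools for describing what learning dynamics achieve in games.
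Its variants differ in the deviations they allow.
External regret compares the learner with fixed actions \citep{hannan1957}, swap regret with relabelings of its actions \citep{blum2007}, and $\Phi$-regret with a prescribed family $\Phi$ of maps of its strategy space \citep{greenwald2003,stoltz2007,gordon2008}.
Taking $\Phi$ to be all measurable maps of the mixed strategies gives \emph{strong swap regret}.

\citet{piliouras2022} proved that replicator dynamics (RD), used by both players, minimizes strong swap regret in every generic $2\times2$ game.\footnote{Our descriptions of that paper, and its section and theorem numbers, follow the arXiv version of June 2021.}
Their proof has three cases.
Games with no pure equilibrium are reduced to rescaled zero-sum games, whose orbits are shown to be periodic using a conserved quantity and the Poincar\'e--Bendixson theorem; the opponent's average strategy is then computed from crossing speeds.
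Games with one pure equilibrium are handled by a convergence theorem for dominance-solvable games.
Games with two require a convergence theorem for potential games and another conserved quantity.
The same conclusion is thus reached from very different phase portraits, which raises a question: does the phase portrait matter at all?

In this paper, we show that it does not.
Suppose an RD learner plays the first of two actions with probability $p^t$, and a deviation replaces this probability by $f(p^t)$.
The regret up to time $T$ is then
\[
  \int_0^T \frac{f(p^t)-p^t}{p^t(1-p^t)}\,\dot p^t \dd t
  \;=\; \int_{p^0}^{p^T}\frac{f(s)-s}{s(1-s)}\dd s \, .
\]
The right-hand side is maximized by $f\equiv1$ if $p^T\ge p^0$, and by $f\equiv0$ otherwise.
In each case it is bounded independently of $T$.
This is the whole argument.
It has no classification of games, uses no convergence or periodicity result, and does not assume the external regret bound for RD, which it reproves.
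It also gives more than the original theorem, namely the exact value of the regret against an arbitrary opponent.

The ingredients have clear precedents.
That the regret of RD against a fixed action is the increment of a logarithm is well known \citep{sorin2009,mertikopoulos2018}, and \citet{piliouras2026} use this to bound ordinary swap regret with two actions.
The closest precursor is Theorem~5.2 of \citet{piliouras2022} itself.
It telescopes these logarithms over the visits of $p^t$ to one small interval, assuming that every visit crosses the interval completely.
The general principle that regret telescopes when a deviation is generated by a potential appears in \citet{ahunbay2024} for gradient dynamics, and in \citet{soleymani2026} for discrete-time gradient descent, mirror descent and follow-the-regularized-leader.
The latter authors also show that the resulting equilibrium notion is correlated equilibrium when action spaces are intervals and losses are continuous.
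Their regret rates depend on the smoothness of the potential, whereas strong swap regret calls for one bound over all measurable deviations.
Our proof is an instance of this principle in one dimension and continuous time, where the potential always exists, smoothness is unnecessary, and the best deviation can be read off.
We are not aware of an earlier proof of the theorem along these lines.

The paper is organized as follows.
Section~\ref{sec:prelim} sets up the dynamics, and Section~\ref{sec:regret} defines the regret notions.
Section~\ref{sec:analysis} contains the complete proof.
Section~\ref{sec:linking} gives two by-products, on which the proof does not depend, and Section~\ref{sec:discussion} discusses the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

We begin with the learning model, and then place games within it.

\subsection{Online Learning and Replicator Dynamics}

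A learner has a finite action set $\mathcal A$.
At time $t\ge0$ it plays a mixed strategy $x^t\in\Delta(\mathcal A)$ and earns $\langle x^t,u^t\rangle$.
Throughout, the utility process $t\mapsto u^t\in\mathbb R^{\mathcal A}$ is measurable and bounded on bounded intervals.
The learner follows RD \citep{taylor1978} if $t\mapsto x^t$ is absolutely continuous on bounded intervals and, for almost every $t$,
\begin{equation}\label{eq:rd}
  \dot x_i^t = x_i^t\bigl(u_i^t-\langle x^t,u^t\rangle\bigr) \qquad \text{for all } i\in\mathcal A \, .
\end{equation}
As in \citet{piliouras2022}, the initial strategy is interior: $x_i^0>0$ for all $i$.\footnote{This is necessary. A learner started at a strictly dominated pure strategy stays there, and even its external regret is linear.}
The strategy then remains interior, because $x_i^t=x_i^0\exp\int_0^t(u_i^\tau-\langle x^\tau,u^\tau\rangle)\dd\tau$.

\subsection{Two-Player Games}

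In a game with payoff matrices $A$ and $B$, strategies $x$ and $y$ give the row player $x^\top Ay$ and the column player $x^\top By$.
The players are therefore learners with utility processes $Ay^t$ and $B^\top x^t$, respectively.
\emph{Self-play} means that both follow \eqref{eq:rd}.

\section{From External Regret to Strong Swap Regret}\label{sec:regret}

A \emph{deviation} is a Borel measurable map $\phi:\Delta(\mathcal A)\to\Delta(\mathcal A)$.
The regret against $\phi$ up to time $T$ is
\[
  \Reg_T(\phi)=\int_0^T\langle\phi(x^t)-x^t,\,u^t\rangle\dd t \, .
\]

\begin{definition}
The \emph{external regret} $\Ext_T$ is the maximum of $\Reg_T(\phi)$ over constant maps to pure strategies.
The \emph{strong swap regret} $\SSR_T$ is the supremum of $\Reg_T(\phi)$ over all deviations.
A learner \emph{minimizes} strong swap regret if $\SSR_T=o(T)$.
\end{definition}

Note that the supremum is taken after $T$ is fixed, so the deviation may depend on the horizon and on the whole trajectory.

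\section{Analysis of Replicator Dynamics with Two Actions}\label{sec:analysis}

We first recall the substitution rule, and then use it to compute the regret.

\subsection{The Substitution Rule}

The rule is classical \citep[see, e.g.,][]{serrin1969}.
We include a proof because our paths need not be monotone and our integrands need not be continuous.
Integrals are oriented, so that $\int_b^a=-\int_a^b$.

\begin{lemma}\label{lem:sub}
If $g:[0,T]\to[a,b]$ is absolutely continuous and $h:[a,b]\to\mathbb R$ is bounded and Borel, then
\[
  \int_0^T h(g(t))\,\dot g(t)\dd t=\int_{g(0)}^{g(T)}h(s)\dd s \, .
\]
\end{lemma}

\begin{proof}
For continuous $h$, this is the fundamental theorem of calculus for $H\circ g$, where $H'=h$.
Each side is the integral of $h$ against a finite signed Borel measure on $[a,b]$; on the left, this measure is the image of $\dot g(t)\dd t$ under $g$.
Two such measures that agree on continuous functions are equal.
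\end{proof}

\subsection{Minimization of Strong Swap Regret}

\begin{theorem}\label{thm:main}
Suppose a learner with two actions follows RD from an interior strategy $x^0$.
Then, for every utility process and every $T\ge0$,
\[
  \SSR_T\;=\;\Ext_T\;=\;\max_{i=1,2}\ \ln\frac{x_i^T}{x_i^0}\;\le\;\ln\frac1{\min(x_1^0,x_2^0)} \, .
\]
\end{theorem}

\begin{proof}
Write $x^t=(p^t,1-p^t)$, so that \eqref{eq:rd} reads $\dot p^t=p^t(1-p^t)(u_1^t-u_2^t)$.
Given a deviation $\phi$, let $f(s)\in[0,1]$ be the first coordinate of $\phi(s,1-s)$.
On $[0,T]$, the path $p^t$ stays in a compact subinterval of $(0,1)$, so Lemma~\ref{lem:sub} gives
\begin{equation}\label{eq:key}
  \Reg_T(\phi)
  =\int_0^T\bigl(f(p^t)-p^t\bigr)(u_1^t-u_2^t)\dd t
  =\int_0^T\frac{f(p^t)-p^t}{p^t(1-p^t)}\,\dot p^t\dd t
  =\int_{p^0}^{p^T}\frac{f(s)-s}{s(1-s)}\dd s \, .
\end{equation}
If $p^T\ge p^0$, the last integral is maximized by $f\equiv1$, with value $\ln\frac{p^T}{p^0}$.
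If $p^T<p^0$, it is maximized by $f\equiv0$, with value $\ln\frac{1-p^T}{1-p^0}$.
Both maximizers are constant maps to pure strategies, which proves the two equalities.
The inequality holds because $x_i^T\le1$.
\end{proof}

The theorem of \citet{piliouras2022} follows at once, without their genericity assumption.

\begin{corollary}\label{cor:games}
In every $2\times2$ game, RD in self-play from any interior initial condition minimizes strong swap regret for both players.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the row player with $u^t=Ay^t$, and to the column player with $u^t=B^\top x^t$.
\end{proof}

The bound in Theorem~\ref{thm:main} is sharp: if the initially less likely action $i$ is strictly dominant, then $x_i^T\to1$.
The theorem also applies to a two-action player in any finite game, whatever the number of opponents and however they learn.

\begin{remark}
Nothing changes if deviations are only required to be Lebesgue measurable.
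Let $N$ be a Borel null set.
Lemma~\ref{lem:sub} gives $\int_0^\tau\mathbf 1_N(p^t)\,\dot p^t\dd t=0$ for every $\tau$, so $\mathbf 1_N(p^t)\,\dot p^t=0$ almost everywhere.
Altering $f$ on $N$ thus alters the time integrands in \eqref{eq:key} only on a null set of times, and every Lebesgue measurable $f$ becomes Borel after such an alteration.
\end{remark}

\section{Linking the Argument to Other Properties of Learning}\label{sec:linking}

With the main result in hand, we record two further uses of the substitution rule.

\subsection{Strong Swap Regret versus External Regret}

Minimizing external regret does not in general imply minimizing strong swap regret, even in $2\times2$ games \citep[Theorem~5.1]{piliouras2022}.
It does for any rule that depends only on the cumulative utility difference $z^t=\int_0^t(u_1^\tau-u_2^\tau)\dd\tau$.

\begin{proposition}
Suppose a learner with two actions plays the first with probability $Q(z^t)$, where $Q:\mathbb R\to[0,1]$ is Borel.
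Then $\SSR_T=\Ext_T$ for every utility process and every $T\ge0$.
\end{proposition}

\begin{proof}
With $f$ as before, Lemma~\ref{lem:sub} applied to the path $z^t$ gives
\[
  \Reg_T(\phi)=\int_0^{z^T}\bigl(f(Q(s))-Q(s)\bigr)\dd s \, .
\]
This is maximized by $f\equiv1$ if $z^T\ge0$, and by $f\equiv0$ otherwise.
\end{proof}

This covers continuous-time follow-the-regularized-leader with any continuous, strictly convex regularizer $R$ on $[0,1]$, since $Q(z)=\arg\max_{p\in[0,1]}\{pz-R(p)\}$ is monotone.

\subsection{The Opponent's Conditional Average}

A main step in the original proof shows that, on a periodic orbit, the opponent's average strategy conditional on the learner's own strategy is its equilibrium strategy.
We did not need this, but a version that conditions on a set of strategies follows directly, with no periodicity assumption.

Let $\alpha=a_{11}-a_{12}-a_{21}+a_{22}$, where $A=(a_{ij})$ is the row player's matrix in a $2\times2$ game.
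Suppose $\alpha\neq0$, and put $q=(a_{22}-a_{12})/\alpha$, so that $(Ay)_1-(Ay)_2=\alpha(y_1-q)$.
At a fully mixed Nash equilibrium the row player is indifferent, so there $y_1=q$.

\begin{proposition}
Suppose the row player follows RD against any measurable strategy process $y^t$.
Let $S\subseteq[\delta,1-\delta]$ be a Borel set, with $0<\delta<1/2$, and let $\tau=\int_0^T\mathbf 1_S(x_1^t)\dd t$.
If $\tau>0$, then
\[
  \left|\frac1\tau\int_0^T\mathbf 1_S(x_1^t)\,y_1^t\dd t-q\right|
  \le\frac{2}{|\alpha|\,\tau}\ln\frac{1-\delta}{\delta} \, .
\]
\end{proposition}

\begin{proof}
Since $\dot x_1^t=\alpha\,x_1^t(1-x_1^t)(y_1^t-q)$, Lemma~\ref{lem:sub} gives
\[
  \alpha\int_0^T\mathbf 1_S(x_1^t)(y_1^t-q)\dd t=\int_{x_1^0}^{x_1^T}\frac{\mathbf 1_S(s)}{s(1-s)}\dd s \, .
\]
The right-hand side has absolute value at most $\int_\delta^{1-\delta}\frac{\mathrm{d}s}{s(1-s)}=2\ln\frac{1-\delta}{\delta}$.
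\end{proof}

\section{Discussion}\label{sec:discussion}

The strong swap regret guarantee of RD in $2\times2$ games comes from the learner's strategy space being an interval.
Whatever a deviation gains while the learner moves across a set of strategies, it loses when the learner moves back, so only the net displacement counts.

With three actions, a learner can return to its starting point without retracing its path, and a deviation can gain on every loop.
This is the circulation obstruction studied by \citet{soleymani2026}.
It does occur in self-play, as the Rock--Paper--Scissors example of \citet[Section~6.2]{piliouras2022} shows, so Theorem~\ref{thm:main} does not extend to three actions.
Our argument also relies on continuous time, and we make no claim about the discrete multiplicative weights update.

\end{document}
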